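\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{\bf On Lax pairs of the vector short pulse equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all irreducible local Lax pairs, of any matrix size and any differential order, for every two-component Pietrzyk--Kanatt\v{s}ikov--Bandelow vector short pulse equation with invertible linear part, and for its hyperbolic analogs with any number of components. Up to a conservation law, they are tensor products of Lax pairs of scalar short pulse equations. The isotropic system, which passes the Painlev\'{e} test and has been expected to be integrable, has only Lax pairs which are gauge equivalent to pairs with values in nilpotent Lie algebras.
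\end{abstract}

\bigskip

Few-cycle light pulses in silica fibers are modeled by the short pulse equation (SPE)
\begin{equation}
u_{xt} = u + \tfrac16 \left( u^3 \right)_{xx} \label{spe}
\end{equation}
of Sch\"{a}fer and Wayne~\cite{SW}, known earlier in the geometry of pseudospherical surfaces~\cite{BRT}. It is the compatibility condition
\begin{equation}
D_t X - D_x T + [X,T] = 0 \label{zc}
\end{equation}
of the linear problem $\Psi_x = X\Psi$, $\Psi_t = T\Psi$ with the matrices~\cite{BRT,SS}
\begin{equation}
X_\zeta[u] = \zeta(\tau_3 + u_x\tau_1), \qquad
T_\zeta[u] = \tfrac12 u^2 X_\zeta[u] + \tfrac12 u\tau_2 + \tfrac{1}{4\zeta}\tau_3 , \label{wki}
\end{equation}
where $\zeta$ is the spectral parameter,
$\tau_1 = \left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$\tau_2 = \left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\tau_3 = \diag(1,-1)$.

For polarized pulses, Pietrzyk, Kanatt\v{s}ikov and Bandelow~\cite{PKB} proposed the two-component vector short pulse equation (VSPE). We write it for $U\in V=\mathbb C^N$ as
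\begin{equation}
U_{xt} = AU + \tfrac16 \{U,U,U\}_{xx} , \label{vspe}
\end{equation}
where $\{\cdot,\cdot,\cdot\}$ is a symmetric trilinear product on $V$. The constant matrix $A$ is assumed to be invertible throughout. Sakovich~\cite{Sak} applied the Painlev\'{e} test to the families
\begin{gather}
u_{xt} = u + \tfrac16 \left( u^3 + cuv^2 \right)_{xx}, \qquad v_{xt} = v + \tfrac16 \left( cu^2v + v^3 \right)_{xx}, \label{class1}\\
u_{xt} = u + \tfrac16 \left( u^3 \right)_{xx}, \qquad v_{xt} = v + \tfrac{c}{6} \left( u^2v \right)_{xx}. \label{class2}
\end{gather}
Both are uncoupled at $c=0$, and both have Lax pairs at $c=3$~\cite{PKB}. He found that both pass the test at $c=1$ as well, predicted that these two systems are integrable, and posed the problem of their Lax pairs. The first of them describes an isotropic fiber. The value $c=-1$, and infinitely many values of $c$ in~\eqref{class2}, remained untested.

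Later work gave Hamiltonian structures for the cases of~\cite{PKB} (see~\cite{BS}), integrable multi-component equations with other nonlinearities~\cite{DMH,M1,Feng,Pop}, and a symmetry classification of scalar generalizations~\cite{HNW}. Matsuno~\cite{M2} remarked that a Lax pair of the isotropic equation was still missing. The two systems of~\cite{Sak} are listed among Lax integrable ones in the introduction of~\cite{Pop}, but no pairs are given there for them.

In the present paper, we determine Lax pairs of~\eqref{vspe} without any ansatz. A \emph{local function} is a holomorphic function of $x$, $t$, $U$ and finitely many derivatives of $U$, taken modulo~\eqref{vspe}. We work near generic points and shrink domains when necessary. A \emph{Lax pair} is a pair of local $m\times m$ matrices satisfying~\eqref{zc}; if it contains a parameter, our results apply to each value of it. For $m=1$ this is a conservation law $D_t\rho=D_x\theta$. Gauge transformations are the changes $\Psi=g\tilde\Psi$ with local $g$. A pair is \emph{irreducible} if they cannot make it block triangular on any open set.

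Put $L(a,b)=\{a,b,\cdot\}$, let $\cL$ be the linear span of these operators, and let $\Lambda=\frac12L(U,U)$. We call~\eqref{vspe} \emph{hyperbolic} if $\Lambda$ is diagonalizable over $\mathbb C$ for generic $U$. This holds, for instance, whenever the nonlinearity is the gradient of a real quartic form. A nonzero linear form $w=\sigma(U)$ is a \emph{scalar mode} if~\eqref{vspe} implies $w_{xt}=\alpha\bigl(w+\frac16(w^3)_{xx}\bigr)$ with a constant $\alpha\ne0$. We prove the following three statements.

\medskip\noindent
(A) \emph{Let $N=2$, or let~\eqref{vspe} be hyperbolic. Up to gauge transformations, its irreducible Lax pairs are exactly
\begin{equation}
X=\rho I+\sum_i\pi_i\bigl(X_{\zeta_i}[w_i]\bigr), \qquad
T=\theta I+\sum_i\alpha_i\,\pi_i\bigl(T_{\zeta_i}[w_i]\bigr). \label{main}
\end{equation}
Here $(\rho,\theta)$ is a conservation law, the $w_i$ are scalar modes with constants $\alpha_i$, the $\zeta_i$ are nonzero constants, $\zeta_iw_i\ne\pm\zeta_kw_k$ for $i\ne k$, and $\pi_i$ is the action of $sl_2$ on the $i$th factor of a tensor product of nontrivial irreducible modules. The sum may be empty. In particular, an irreducible pair with $m>1$ exists if and only if a scalar mode exists.}

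\medskip\noindent
(B) \emph{Let $N\ge2$, and let $\cL$ have no invariant subspaces other than $0$ and $V$. Then every Lax pair of~\eqref{vspe} is gauge equivalent to a direct sum of pairs $(\rho I+X',\,\theta I+T')$, where $(\rho,\theta)$ is a conservation law and $X'$, $T'$ are strictly upper triangular.}

\medskip\noindent
(C) \emph{Let $c\ne0,3$. Consider a block triangular Lax pair of~\eqref{class2} whose two diagonal blocks are irreducible pairs of the SPE for $u$, and whose off-diagonal blocks are linear and homogeneous in $v$ and its derivatives. After a gauge transformation, either the off-diagonal blocks vanish, or the diagonal blocks coincide and the off-diagonal ones are $\rho I$, $\theta I$ for a conservation law $(\rho,\theta)$.}

\medskip
For~\eqref{class1}, the space $\cL$ is spanned by $\diag(3,c)$, $\diag(c,3)$ and $c\tau_1$. Hence (B) applies for all $c\ne0,3$, including the isotropic case $c=1$, and the Lax pair expected in~\cite{Sak} does not exist among local matrix pairs. The same holds for the nonlinearity $(U\cdot U)U$ with any $N\ge2$ and any invertible $A$. For~\eqref{class2}, irreducible pairs involve $v$ only through $(\rho,\theta)$, and (C) shows that the block triangular pair found in~\cite{PKB} for $c=3$ has no counterpart at $c=1$.

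Our main tool is the characteristic element of Marvan~\cite{Mar} and Sakovich~\cite{Sak95}. We combine it with ideas from characteristic Lie algebras~\cite{LSS}, formal pseudodifferential series~\cite{MSS} and the projective theory of linear differential equations~\cite{Wil}. This reduces $X$ to a matrix linear in $U_x$, the form taken as an ansatz in~\cite{SS,PKB}. What remains is a calculation of Wahlquist--Estabrook type~\cite{WE}; compare~\cite{FM} for the sine-Gordon equation. For evolution equations, a general theory of Lax pairs of arbitrary order is due to Igonin and Manno~\cite{IM}.

\bigskip

Let us fix the notation. The variables $x$, $t$, $p_k=D_x^{k+1}U$ and $q_j=D_t^jU$, where $k,j\ge0$, are independent coordinates on~\eqref{vspe}. We write $p=p_0$, and call a local function \emph{reduced} if it contains no $q_j$. Since $D_tp_k=D_x^k(AU+\Lambda p_1+\{U,p,p\})$, on reduced functions we have $D_t=Y+Y_U+\frac12Y_{UU}$, where
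\begin{gather*}
Y=\partial_t+\sum_{k\ge1}Ap_{k-1}\cdot\partial_{p_k}+\dotsb,\qquad Y_a=Aa\cdot\partial_p+\dotsb,\\
Y_{ab}=\sum_{k\ge0}\{a,b,p_{k+1}\}\cdot\partial_{p_k}\qquad(a,b\in V).
\end{gather*}
The omitted coefficients are cubic forms in the $p_k$ for $Y$, and quadratic forms for $Y_a$. In $Y$ and $Y_a$ the coefficient of $\partial_{p_k}$ involves only $p_0,\dots,p_k$.

For a Lax pair, the operators $\nabla=D_x-\ad X$ and $\nabla_t=D_t-\ad T$ commute. We call the pair \emph{simple} if, on every open set, $\nabla S=\nabla_tS=0$ holds only for scalar local matrices $S$. An irreducible pair is simple, because such an $S$ has constant eigenvalues, and its eigenspaces are invariant under $D_x-X$ and $D_t-T$. We need six auxiliary assertions.

\medskip\noindent
(i) \emph{A local solution of $D_xg=Xg$ is a linear combination, with coefficients depending on $t$ only, of local solutions of both $D_xh=Xh$ and $D_th=Th$. In particular, for a simple pair, a traceless local $S$ with $\nabla S=0$ vanishes.}

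\smallskip
First let $f$ be a scalar with $D_xf=0$. Choose $j$ and $n$ so that $f$ and $D_xq_0,\dots,D_xq_j$ involve only $x,t,q_0,\dots,q_j,p_0,\dots,p_{n-1}$. Then $f$ is annihilated by $\partial_{p_n}$, by the truncation of $D_x$ to these variables, and by all their brackets. Up to nonlinear terms, $D_xp_k=p_{k+1}$, $D_xq_0=p$ and $D_xq_i=Aq_{i-1}$. As $A$ is invertible, these fields and their brackets span all directions except $\partial_t$ at the origin. Being polynomial, they do so generically, and $f=f(t)$.

Now put $g_j=(D_t-T)^jg$, and let $g_r=\sum_{j<r}c_jg_j$ be the first linear dependence. Applying $D_x-X$, we get $c_j=c_j(t)$. Take a basis $y_i(t)$ of solutions of $y^{(r)}=\sum c_jy^{(j)}$. The equations $g_j=\sum_iy_i^{(j)}h_i$, $j<r$, define the required solutions $h_i$. The last claim follows by applying this to $(\ad X,\ad T)$.

\medskip\noindent
(ii) \emph{For an irreducible pair, a traceless local $S$ with $[\nabla^kS,S]=0$ for all $k\ge0$ vanishes.}

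\smallskip
Let $W_0$ be a nonzero $(D_x-X)$-invariant space of columns, over local functions, of the least dimension. Put $W_j=W_{j-1}+(D_t-T)^jW_0$. The operator $(D_t-T)^j$ induces a linear surjection $W_0\to W_j/W_{j-1}$ commuting with $D_x-X$, so this quotient is zero or isomorphic to $W_0$. By irreducibility, some first $W_j$ is the whole space. If $j>0$, the composition $W_j\to W_j/W_{j-1}\cong W_0$ is a nonzero nilpotent matrix annihilated by $\nabla$, contrary to~(i). Thus $D_x-X$ alone has no proper invariant subspace.

Differentiation of the hypothesis shows that all the $\nabla^kS$ commute. A spectral projector $\Pi$ of any one of them therefore commutes with $\nabla\Pi$, and $\Pi^2=\Pi$ gives $\nabla\Pi=0$. By~(i), $\Pi$ is scalar, so the $\nabla^kS$ are nilpotent. Their common kernel is nonzero and $(D_x-X)$-invariant, whence $S=0$.

\medskip
The traces of $X$ and $T$ form a conservation law. We subtract the corresponding scalar parts and consider traceless pairs.

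\medskip\noindent
(iii) \emph{A simple pair has a gauge in which $X$ is reduced and $T$ is a polynomial in $U$ of degree at most two with reduced coefficients.}

\smallskip
On functions free of $q_{l+1},q_{l+2},\dots$, the derivative $\partial_{q_l}$ commutes with $D_x$. Let $X$ involve no $q_i$ with $i>j$, where $j\ge-1$, and let $q_l$ be the highest such variable in $T$. If $l>j+1$, then $D_tX=\nabla T$ gives $\nabla\partial_{q_l}T=0$, contrary to~(i). So $l\le j+1$.

Suppose that $j\ge0$, let $\partial_i$ be the derivative in the $i$th component of $q_j$, and let $G_i$ be the derivative of $T$ in the $i$th component of $q_{j+1}$. Then $\partial_iX=\nabla G_i$, and $G_i$ is free of $q_{j+1}$ by~(i). Equality of the mixed derivatives of $X$ gives $\nabla(\partial_kG_i-\partial_iG_k-[G_k,G_i])=0$. By~(i), the system $\partial_ig=G_ig$ is compatible, and the gauge transformation $g$ removes $q_j$ from $X$. By induction, $X$ becomes reduced, and $T$ contains no $q_l$ with $l>0$. Since $D_tX$ is quadratic in $U$, the third derivatives of $T$ in $U$ vanish by~(i). We use such a gauge from now on.

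\medskip\noindent
(iv) \emph{Let the pair be irreducible, let $\chi$ be a symmetric bilinear form on $V$, and put $\lambda=\frac12\chi(U,U)$. If a reduced traceless matrix $z$ satisfies
\begin{equation}
\nabla_tz=\lambda\nabla z+\nu\lambda_xz \label{weight}
\end{equation}
with a constant $\nu$, then $z=0$.}

\smallskip
Put $\xi=D_t-\lambda D_x$, so that $[\xi,D_x]=\lambda_xD_x$. At the origin $p_0=p_1=\dots=0$ we have $Y=\partial_t$ and $(\ad Y)^jY_a=\pm A^{j+1}a\cdot\partial_{p_j}$. These fields therefore give a frame in the variables $t,p_0,\dots,p_n$, outside an algebraic hypersurface which misses the origin. If $f$ is reduced and $\xi f=0$, separation of the powers of $U$ gives $Yf=Y_af=0$. Hence $f=f(x)$, and $f$ is constant if $\chi\ne0$.

Suppose that $z\ne0$, and take the first linear dependence
\begin{equation}
\nabla^rz=c_1\nabla^{r-1}z+\dots+c_rz. \label{ode}
\end{equation}
If $\chi=0$, then $\nabla_t\nabla^jz=0$, so $c_j=c_j(x)$. As in~(i), $z$ is then a combination of traceless matrices annihilated by $\nabla$, which is impossible. So let $\chi\ne0$.

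We claim that some reduced scalar $s$ satisfies
\begin{equation}
\xi s=2\lambda_xs+\lambda_{xxx}. \label{proj}
\end{equation}
From~\eqref{weight},
\[
(\nabla_t-\lambda\nabla)\nabla^jz=\sum_{i=0}^j\left[\binom j{i+1}+\nu\binom ji\right](D_x^{i+1}\lambda)\,\nabla^{j-i}z .
\]
Applied to~\eqref{ode}, this gives $\xi c_1=\lambda_xc_1+\kappa\lambda_{xx}$ with $\kappa=\frac12r(2\nu+r-1)$. Put $\gamma=c_1/\kappa$ if $\kappa\ne0$, and $\gamma=D_xc_1/c_1$ if $\kappa=0\ne c_1$. In both cases $\xi\gamma=\lambda_x\gamma+\lambda_{xx}$, and $s=D_x\gamma-\frac12\gamma^2$ solves~\eqref{proj}. If $\kappa=c_1=0$, then $r\ge2$ by~(i), and $\xi c_2=2\lambda_xc_2-\frac1{12}r(r^2-1)\lambda_{xxx}$. A multiple of $c_2$ then solves~\eqref{proj}.

Next we show that~\eqref{proj} forces a scalar SPE to split off. Separating the powers of $U$, we have
\[
Ys=3\chi(p,p_1),\quad Y_as=2\chi(a,p)s+\chi(a,p_2),\quad Y_{ab}s=\chi(a,b)D_xs .
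\]
The first two equations and their brackets give a linear system $ds=s\,\omega_1+\omega_2$ in $t,p_0,\dots,p_n$. Its coefficients are rational, free of $x$ and $t$, and regular off the hypersurface mentioned above. Hence $s$ continues analytically along a path to the origin, and the continuation satisfies all three equations. At the origin they give $s_t=s_x=0$. Since $s_t$ and $s_x$ solve the homogeneous linear system, they vanish identically.

Let $f(p_2,p)+\frac12h(p_1,p_1)$ be the Taylor terms of $s$ of these two types, with $f$ and $h$ bilinear and $h$ symmetric. Comparing quadratic terms in~\eqref{proj} and in the third equation, we obtain
\begin{gather*}
f(a,Ab)=\chi(a,b),\qquad f(Aa,b)+h(a,Ab)=3\chi(a,b),\\
f(Ma,b)=0,\qquad f(a,Mb)+h(Ma,b)=0
\end{gather*}
for all $M=L(d,d')-\chi(d,d')I$. The first and third relations give $\chi(\{d,d',a\},b)=\chi(d,d')\chi(a,b)$. Symmetry in $d$ and $a$ shows that $\chi$ has rank one. Thus $\chi=\sigma\otimes\sigma$ and $\sigma M=0$ for a linear form $\sigma$. With $\sigma_j=\sigma A^j$, the remaining relations become
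\begin{equation}
h=3\sigma\otimes\sigma_{-1}-\sigma_1\otimes\sigma_{-2},\qquad
\sigma(a)\,\sigma_{-1}(Mb)=\sigma_1(Ma)\,\sigma_{-2}(b). \label{sig}
\end{equation}
Suppose that some $e\in V$ has $\sigma(e)=0$ and $\sigma_1(e)=1$. Taking $a=e$ in~\eqref{sig}, we get $\sigma_1(\{d,d',e\})=\sigma(d)\sigma(d')$. Taking then $M=L(d,e)$, we get $\sigma_{-1}(\{d,e,b\})=\sigma(d)\sigma_{-2}(b)$. By symmetry in $d$ and $b$, $\sigma_{-2}$ is a nonzero multiple of $\sigma$. But then $h$ is a nonzero multiple of $3\sigma\otimes\sigma_1-\sigma_1\otimes\sigma$, which is not symmetric. Consequently $\sigma A=\alpha\sigma$, and $u=\sigma(U)$ satisfies $u_{xt}=\alpha u+\frac16(u^3)_{xx}$.

It follows that $\eta=(\alpha+u_x^2)^{1/2}$ satisfies $\xi\eta=\lambda_x\eta$. All the matrices $(\eta^{-1}\nabla)^j(\eta^{-\nu}z)$ are therefore annihilated by $\nabla_t-\lambda\nabla$, and their first linear dependence has constant coefficients. So a nonzero constant combination $S$ of them satisfies $\nabla S=\epsilon\eta S$ and $\nabla_tS=\epsilon\lambda\eta S$ with a constant $\epsilon$. The kernel of $S$ is invariant, so $\det S\ne0$. Since $\xi\det S=0$, this determinant is constant, while $D_x\det S=m\epsilon\eta\det S$. Thus $\epsilon=0$, contrary to~(i). This proves~(iv).

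\bigskip

Let us now vary the pair. Introduce $V$-valued symbols $\varphi_k$, $k\in\mathbb Z$, with
\[
D_x\varphi_k=\varphi_{k+1},\qquad D_t\varphi_k=A\varphi_{k-1}+D_x^{k+1}(\Lambda\varphi_0).
\]
We use formal series linear in the $\varphi_k$, with $k$ bounded above. On such series $D_x$ and $\nabla$ are invertible. The derivation $\partial$ given by $\partial U=\varphi_0$, $\partial p_k=\varphi_{k+1}$ commutes with $D_x$, and on reduced functions also with $D_t$. Integration by parts gives
\[
\partial X=C(\varphi_1)+\nabla\Gamma,\qquad C(a)=\sum_k(-\nabla)^k(a\cdot\partial_{p_k}X),
\]
where $\Gamma$ contains only $\varphi_k$ with $k\ge1$. The linear map $C$ is the characteristic element. In expressions such as $\nabla C(a)$, the derivative acts on the map and not on its argument. Put
\[
\Theta=\nabla^{-1}\partial X=\Gamma+\sum_{k\ge0}(-1)^k\nabla^kC(\varphi_{-k}).
\]
Variation of~\eqref{zc} gives $\nabla_t\partial X=\nabla\partial T$, that is, $\partial T=\nabla_t\Theta$. As $\partial T$ does not contain $\varphi_{-1}$, we obtain
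\begin{equation}
\nabla_t\nabla C(b)=C(Ab)+\nabla^2C(\Lambda b). \label{adj}
\end{equation}

The operator $\delta=\partial-\ad\Theta$ commutes with $\nabla$ and $\nabla_t$ on reduced matrices. Write $G(b)=\delta C(b)=\sum_kZ_k(\varphi_k,b)$. The $Z_k$ are bilinear forms with reduced traceless values, and
\begin{equation}
Z_{-k}(a,b)=(-1)^{k+1}[\nabla^kC(a),C(b)]\qquad(k\ge0). \label{neg}
\end{equation}
Applying $\delta$ to~\eqref{adj}, we get
\begin{equation}
\nabla_t\nabla G(b)-G(Ab)-\nabla^2G(\Lambda b)=\nabla^2C(\{U,\varphi_0,b\}). \label{G}
\end{equation}
Let $Z=Z_n$ be the leading coefficient of $G$, and let $Z'=Z_{n-1}$. If $n\ge0$, the coefficients of $\varphi_{n+2}$ and $\varphi_{n+1}$ in~\eqref{G} give
\begin{gather}
Z(Ma,b)=Z(a,Mb)\qquad(M\in\cL), \label{bal}\\
\nabla_tZ(a,b)=\nabla Z(\Lambda a,b)-(n+2)Z(\Lambda_xa,b)-Z'(\Lambda a,b)+Z'(a,\Lambda b). \label{tr}
\end{gather}
Here we used that $Z$ is free of $U$ and that the values of $\Lambda$ span $\cL$.

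\medskip\noindent
(v) \emph{Let the pair be irreducible, and let $e$ be a common eigenvector of $A$ and $\cL$ with $L(e,e)=0$. Then $C(e)=0$.}

\smallskip
Take $b=e$ and all $\varphi_k$ proportional to $e$. Then~\eqref{G} is homogeneous, and $\Lambda$ acts as a quadratic form $\lambda$. The calculation leading to~\eqref{tr} is now valid for any $n$. It shows that the highest nonzero $Z_n(e,e)$ would satisfy~\eqref{weight} with $\nu=-n-2$. By~(iv), all $Z_k(e,e)$ vanish, and $C(e)=0$ by~\eqref{neg} and~(ii).

\medskip\noindent
(vi) \emph{We have $Z_k=0$ for all $k\ge0$ in two cases: for a simple pair under the hypothesis of {\rm(B)}, and for an irreducible pair of a hyperbolic system.}

\smallskip
Suppose that $n\ge0$. The property~\eqref{bal} is inherited by $\nabla Z$ and $\nabla_tZ$. Since $\Lambda_x=L(U,p)$, the part of~\eqref{tr} linear in $U$ shows that $Z(L(d,p)\,\cdot\,,\cdot)$ has it too. This means that $Z([L(d,p),M]a,b)=0$ for all $a,b,d\in V$ and $M\in\cL$. Apply $\nabla_t$ to this identity, use~\eqref{tr}, and again take the part linear in $U$. The term containing $\Lambda_x$ vanishes by~\eqref{bal} and the identity itself. What remains is
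\[
Z\bigl([L(d,(A+L(p,p))U),M]a,b\bigr)=0 .
\]
The matrix $A+L(p,p)$ is generically invertible. So $\cL$ acts by commuting operators on $V/K$, where $K=\{a:Z(a,\cdot)\equiv0\}$ is a proper subspace of $V$, invariant by~\eqref{bal}. Under the hypothesis of (B), this gives $K=0$ and a common eigenvector of $\cL$, which is impossible.

In the hyperbolic case, choose $e\notin K$ with $L(a,b)e\equiv\chi(a,b)e$ modulo $K$, and choose $d$ with $z=Z(e,d)\ne0$. Let $\Pi$ be the spectral projector of $\Lambda$ for the eigenvalue $\lambda=\frac12\chi(U,U)$. Put $a=\Pi e$ and $b=\Pi d$ in~\eqref{tr}. The terms with $Z'$ cancel, because $\Lambda\Pi=\lambda\Pi$. In the other terms $\Pi$ can be omitted, by~\eqref{bal}, because $\Pi$ is a polynomial in $\Lambda$ and $\Pi e\equiv e$ modulo $K$. Thus $z$ satisfies~\eqref{weight}, contrary to~(iv).

\bigskip

Let us find the simple pairs with $Z_k=0$ for all $k\ge0$. These conditions say that $\partial C=[\Gamma,C]$ and $[C(a),C(b)]=0$. For a second variation $\partial'$, with its own $\Gamma'$, the identity $\partial\partial'X=\partial'\partial X$ then reduces to
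\begin{equation}
\nabla\bigl(\partial\Gamma'-\partial'\Gamma-[\Gamma,\Gamma']\bigr)=0. \label{flat}
\end{equation}
Taking arbitrary functions of $x$ as the variations and using~(i), we see that $\partial g=\Gamma g$ has an invertible reduced solution. In the new gauge, $\partial X=C(\varphi_1)$ and $\partial C=0$. Hence $X=X_0+C(p)$, where $X_0$ and $C$ depend on $x,t$ only. A gauge transformation depending on $x,t$ removes $X_0$.

For $S=T-C(\Lambda p)$, the equation~\eqref{zc} now reads
\[
\nabla S=C_t(p)+C(AU)-C_x(\Lambda p).
\]
It follows that $S$ contains no $p_k$, so $S=S_0+S_1(U)+\frac12H(U,U)$ with coefficients depending on $x,t$. The free term gives $S_{0,x}=0$, and a gauge transformation depending on $t$ removes $S_0$. The other terms give $S_1=C_t$ and
\begin{equation}
\begin{gathered}
C_{xt}(a)=C(Aa),\qquad H_x=0,\qquad [C(a),C_t(b)]=H(a,b),\\
[C(d),H(a,b)]=C_x(\{a,b,d\}).
\end{gathered}\label{alg}
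\end{equation}
Assertion~(i) takes the following form:
\begin{quote}
$(*)$ \emph{a traceless matrix which depends on $t$ only and commutes with all $C(a)$ is zero.}
\end{quote}

By~\eqref{alg}, the subspace $V_0=\{a:C(a)\equiv0\}$ is invariant under $A$, hence under $A^{-1}$. Each of the identities $C_x(a)\equiv0$ and $C_{xx}(a)\equiv0$ therefore implies $a\in V_0$, and $V_0$ is invariant under $\cL$. So our pair is a pair of the VSPE induced on $V/V_0$.

Put $F(a,d)=[C_x(a),C(d)]$. Since the $C(a)$ commute, $F$ is symmetric, and the last equation of~\eqref{alg} gives $F(Ma,d)=F(a,Md)$ for $M\in\cL$. From $H_x=0$ we get
\begin{equation}
[C_x(a),C_t(b)]=0. \label{xt}
\end{equation}
Commuting this with $C(d)$, we find $[F(a,d),C_t(b)]=C_{xx}(\{a,b,d\})$. Hence $\{Ma,b,d\}\equiv\{a,b,Md\}$ modulo $V_0$. The iterated product of five vectors is thus totally symmetric on $V/V_0$, and \emph{$\cL$ acts on $V/V_0$ by commuting operators.}

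\medskip
We can now prove (B). Under its hypothesis we must have $V_0=V$, so $X=T=0$. Thus every simple pair has $m=1$. In particular, every pair can be made upper triangular. Its diagonal entries are conservation laws, and we make the gauge equivalent ones equal.

We remove the entries $(i,j)$ joining inequivalent conservation laws by induction on $j-i$. Once the nearer entries of this kind are zero, the $2\times2$ submatrices with indices $i,j$ form a Lax pair. This pair is not simple, so it admits a nonscalar $S$ with $\nabla S=\nabla_tS=0$. Inequivalence forces $S$ to be upper triangular with distinct constant diagonal entries. The unipotent gauge transformation which diagonalizes $S$ removes the entry $(i,j)$, and otherwise changes only entries farther from the diagonal. A permutation of the indices completes the proof of (B).

\bigskip

Let us proceed to (A) for hyperbolic systems. We may assume that $V_0=0$. The generic values of $\Lambda$ commute and are diagonalizable, so $\cL$ is diagonal in some basis $e_j$. By symmetry of the product, $\{e_j,e_j,e_j\}=\beta_je_j$ and all other products of basis vectors vanish. Put $C_j=C(e_j)$ and $Ae_k=\sum_iA_{ik}e_i$. By~$(*)$, $H(e_j,e_k)=0$ for $j\ne k$.

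Let $\beta_j\ne0$ and $k\ne j$. By~\eqref{alg}, $C_j$ evolves in $x$ by conjugation with an exponential of $H(e_j,e_j)$, and this matrix commutes with $C_k$. Hence $[C_j(x'),C_k(x)]=0$ for all $x,x'$ at the same $t$. Differentiating in $t$, $x$ and $x'$, we obtain
\[
[C(a_j)(x'),C_{k,x}(x)]+A_{jk}[C_{j,x}(x'),C_j(x)]=0,\qquad a_j=Ae_j-A_{jj}e_j .
\]
The first term commutes with all values of $C_j$, and the second with all values of the other $C_i$. Both therefore vanish by~$(*)$. If $A_{jk}\ne0$, then $(*)$ gives $C_{j,x}=0$, contrary to $V_0=0$. So $A_{jk}=0$. Further, $[C(a_j)(x'),C_k(x)]$ is independent of $x$ and vanishes at $x=x'$. Thus $C(a_j)(x')$ commutes with all values of $C$, and $a_j=0$.

The span of the $e_k$ with $\beta_k=0$ is consequently invariant under $A$. If it were nonzero, an eigenvector of $A$ in it would contradict~(v). So $A=\diag(\alpha_j)$, all $\beta_j$ are nonzero, and after rescaling $\beta_j=\alpha_j$. The coordinates $w_j$ of $U$ are then scalar modes.

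Put $H_j=H(e_j,e_j)/\alpha_j$, $P_j=C_{j,t}/\alpha_j$, $Q_j=P_{j,t}/\alpha_j$ and $R_j=[Q_j,P_j]$. By~\eqref{alg},
\[
P_{j,x}=C_j,\quad Q_{j,x}=P_j,\quad [C_k,P_j]=\delta_{jk}H_j,\quad [C_k,H_j]=\delta_{jk}C_{j,x}.
\]
We obtain further relations from~$(*)$, by checking that the difference of the two sides is independent of $x$ and commutes with all $C_i$. With the help of~\eqref{xt}, this gives in turn
\[
[H_j,H_k]=0,\qquad [H_k,P_j]=-\delta_{jk}C_j,\qquad [P_j,P_k]=0 .
\]
The $t$-derivative of the relation for $[C_k,H_j]$ shows, by~$(*)$, that $H_j$ is constant. The $t$-derivatives of those for $[C_k,P_j]$ and $[H_k,P_j]$, and the Jacobi identity, give
\[
[C_k,Q_j]=[H_k,R_j]=0,\qquad [C_k,R_j]=-[H_k,Q_j]=\delta_{jk}P_j,\qquad R_{j,x}=0 .
\]
Using $(*)$ again, we get in turn
\[
[Q_j,P_k]=\delta_{jk}R_j,\qquad [Q_j,Q_k]=0,\qquad [P_k,R_j]=\delta_{jk}Q_j ,
\]
and the $t$-derivative of the relation for $[C_k,R_j]$ shows that $R_j$ is constant. Matrices with different indices thus commute. The gauge transformation $g=\exp\bigl(-\sum_j(xH_j+\alpha_jtR_j)\bigr)$ makes all of them constant, and yields
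\[
X=\sum_jX_j,\quad X_j=H_j+w_{j,x}C_j,\quad T=\sum_j\alpha_j\left(\tfrac12w_j^2X_j+w_jP_j+R_j\right).
\]

For fixed $j$, put $E_\pm=C_j\pm\mathrm iH_j$, $F_\pm=Q_j\mp\mathrm iR_j$ and $h_\pm=\mp2\mathrm iP_j$. Our relations become $h_++h_-=0$ and
\[
[E_\pm,F_\pm]=h_\pm,\quad [E_\pm,F_\mp]=0,\quad [h_\pm,E_\pm]=2E_\pm,\quad [h_\pm,F_\pm]=-2F_\pm .
\]
As the matrices are finite, the representation theory of $sl_2$ adds the relations $(\ad E_\pm)^3E_\mp=(\ad F_\pm)^3F_\mp=0$. Together these are defining relations of the loop algebra $sl_2[z,z^{-1}]$~\cite[Theorems 7.4 and 9.11]{Kac}. Every finite-dimensional irreducible module of this algebra is a tensor product of irreducible $sl_2$-modules, on which it acts by evaluation at distinct nonzero points $z$~\cite{CP,Rao}. Up to conjugation, evaluation at $z=4\zeta^2$ is
\[
(C_j,H_j,P_j,Q_j,R_j)\mapsto\left(\zeta\tau_1,\ \zeta\tau_3,\ \tfrac12\tau_2,\ \tfrac1{4\zeta}\tau_1,\ \tfrac1{4\zeta}\tau_3\right).
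\]
Our module is irreducible over the direct sum of these algebras for all $j$, so it is a tensor product of irreducible modules of the summands. This gives~\eqref{main}.

Conversely, \eqref{main} is a Lax pair, since its summands commute. Recall that the characteristic element is defined for every Lax pair, is conjugated by gauge transformations, and is block triangular for a block triangular pair~\cite{Mar}. For~\eqref{main} with $w_i=\sigma_i(U)$ we have, modulo scalar matrices,
\begin{equation}
C(a)=\sum_i\zeta_i\sigma_i(a)\pi_i(\tau_1),\qquad \nabla C(a)=2\sum_i\zeta_i^2\sigma_i(a)\pi_i(\tau_2). \label{gen}
\end{equation}
The operator $(\ad C(a))^2$ multiplies $\pi_i(\tau_2)$ by $4\zeta_i^2\sigma_i(a)^2$, and for generic $a$ these numbers are distinct and nonzero. So the matrices~\eqref{gen} generate every $\pi_i(sl_2)$ and have no common proper invariant subspace. The pair~\eqref{main} is therefore irreducible.

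\bigskip

To complete (A), let $N=2$ and let the system be non-hyperbolic. By (B), we may assume that $\cL$ has a common eigenvector. Choose $U=(u,v)$ so that this vector is $e=(0,1)$. Then $\Lambda$ is triangular with equal diagonal entries, which means that
\[
\{U,U,U\}=(\beta u^3,\ 3\beta u^2v+\beta'u^3),\qquad(\beta,\beta')\ne(0,0).
\]
In particular, $L(e,e)=0$.

If $A_{12}=0$, then $C(e)=0$ by~(v). For variations along $e$ we have $\partial X=\nabla\Gamma$, so~\eqref{flat} holds for them, and a gauge transformation removes the derivatives of $v$ from $X$. The equation for $u$ is closed, and inspection of the highest derivative of $v$ in $D_tX=\nabla T$ shows that $T$ is free of $v$ too. We are in the case $N=1$, which is hyperbolic.

Let $A_{12}\ne0$. We show that $C=0$. For a $V$-valued polynomial $\phi$ in $x,U,p_0,p_1,\dots$, let $\partial_\phi$ be the derivation with $\partial_\phi D_x^kU=D_x^k\phi$. Let $\cS$ consist of those $\phi$ for which $\partial_\phi X=\nabla S$, or equivalently $C(\phi_x)=\nabla\Omega$, with traceless $S$ and $\Omega$ depending on $x,t,U,p_0,p_1,\dots$. The space $\cS$ contains the constants. It is closed under the bracket $[\phi,\psi]=\partial_\phi\psi-\partial_\psi\phi$, the corresponding matrix being $\partial_\phi S_\psi-\partial_\psi S_\phi-[S_\phi,S_\psi]$.

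If $\phi\in\cS$ is reduced, then $S$ and $\Omega$ are reduced by~(i). If also $\phi=D_x\Phi$ with a polynomial $\Phi$, then
\[
\phi^*=A\Phi+(\Lambda\phi)_x-\phi_t\in\cS ,
\]
because~\eqref{adj} gives $C(\phi^*_x)=\nabla\bigl(\nabla_tC(\phi)-\nabla C(\Lambda\phi)+C((\Lambda\phi)_x)-\nabla_t\Omega\bigr)$. In particular, for $f,g,h\in\cS$ depending on $x$ only, $\cS$ contains $[g,[h,f^*]]=\{f,g,h\}_x$.

We claim that $\cS$ contains vectors $f(x)e$ with polynomials $f$ of unbounded degree. If $\beta=0$, then $\Lambda e=0$, and the two operations lead from $x^ke$ to $x^{k+1}Ae$ and then to $x^{3k+2}e$.

If $\beta\ne0$, then $\cS$ contains $e^*=xAe+\beta uu_xe$, its bracket $\beta u_xe$ with the constant $(1,0)$, and
\[
(u_xe)^*=uAe-(A_{11}u+A_{12}v)e=:\tilde AU .
\]
The matrix $\tilde A$ has the eigenvector $e$ with eigenvalue $-A_{12}$, and an eigenvector $a=(1,a_2)$ with eigenvalue $A_{12}$. The bracket with $\tilde AU$ multiplies $xa$, $xe$ and $uu_xe$ by the distinct numbers $-A_{12}$, $A_{12}$ and $3A_{12}$. Decomposing $e^*$, we find that $xa\in\cS$. Iteration of $g\mapsto\{g,g,g\}_x$ now gives polynomial vectors whose first components $g_1$ have unbounded degree, and $\{g,g,e\}_x=\beta(g_1^2)_xe$. The claim follows.

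For $\phi=f(x)e\in\cS$, the operator $\partial_\phi-\ad S$ commutes with $\nabla$ and takes $\partial X$ to $\nabla\partial S$. So it takes $\Theta$ to $\partial S$, and the coefficient of $\varphi_0$ gives $\partial_\phi C=[S,C]$. In particular,
\begin{equation}
\sum_{k\ge1}Z_k(e,e)f^{(k)}-[\Omega,C(e)]=0,\qquad\nabla\Omega=f'C(e). \label{shift}
\end{equation}
Fix $t$ and a function $U(x)$, and conjugate by a fundamental solution of $\Psi_x=X\Psi$, so that $\nabla$ becomes $D=d/dx$. By~\eqref{neg}, each entry of $\sum_{k\in\mathbb Z}Z_k(e,e)D^k$ becomes a pseudodifferential operator
\[
\mathcal G=\mathcal J+\sum_iy_iD^{-1}\circ\tilde y_iD ,
\]
where $\mathcal J$ is differential, and $y_i$, $\tilde y_i$ are entries of the conjugated $C(e)$, up to sign. Equation~\eqref{shift} says that $\mathcal Gf=0$ for some constants of integration. Let $\mathcal D\ne0$ be a differential operator annihilating all $y_i$. Then $\mathcal D\mathcal G$ is a differential operator which annihilates infinitely many independent polynomials. Hence $\mathcal D\mathcal G=0$, and $\mathcal G=0$.

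Thus all $Z_k(e,e)$ vanish, and $C(e)=0$ by~(ii). By~\eqref{adj}, $C(Ae)=0$ as well, so $C=0$. The calculation leading to~\eqref{alg} then gives $X=T=0$ and $m=1$. This completes the proof of (A).

\bigskip

It remains to prove (C). We use the standard characteristic form of a linear conservation law. Let $\nabla$ and $\nabla_t$ be commuting covariant derivatives, and let $K_1$, $K_2$ be linear differential expressions in a scalar $\phi$ such that $\nabla_tK_1=\nabla K_2$ whenever $\phi_{xt}=\phi+(\mu\phi)_{xx}$. Integration by parts gives a multiplier $\psi$ with
\begin{equation}
\nabla\nabla_t\psi=\psi+\mu\nabla^2\psi . \label{psi}
\end{equation}
Since an identically conserved linear current is trivial, there is a linear expression $\Gamma$ with
\begin{equation}
K_1=\psi\phi_x+\nabla\Gamma,\qquad K_2=(\nabla_t\psi-\mu\nabla\psi)\phi+\psi(\mu\phi)_x+\nabla_t\Gamma . \label{green}
\end{equation}

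Apply this to the off-diagonal blocks in (C), with $\phi=v$ and $\mu=\frac c6u^2$. A gauge transformation removes $\Gamma$. By (A) and complete reducibility, the action of the diagonal blocks on rectangular matrices is a direct sum of pairs~\eqref{main} of the scalar SPE; here we use that $\zeta\mapsto-\zeta$ and $u\mapsto-u$ act on~\eqref{wki} by conjugations. A nonzero rectangular matrix annihilated by $\nabla$ and $\nabla_t$ is a gauge equivalence of the diagonal blocks. If one exists, we make these blocks equal, and such matrices are then scalar. On every other summand $\nabla$ is injective, by~(i). It suffices to show that $\psi=0$ on each of those summands.

Denote such a summand by $(X,T)$, acting on columns. Let $\partial$ be the variation of $u$ along a solution $\phi$ of $\phi_{xt}=\phi+(\lambda\phi)_{xx}$, where $\lambda=\frac12u^2$. The independent variables are now $D_x^k\phi$, $k\ge1$, and $D_t^j\phi$, $j\ge0$. By~\eqref{green},
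\[
\partial X=C\phi_x+\nabla\Gamma,\quad \partial T=B+\nabla_t\Gamma,\quad B=(\nabla_tC-\lambda\nabla C)\phi+C(\lambda\phi)_x ,
\]
where $C$ is the characteristic element. For $G=\partial\psi-\Gamma\psi$, variation of~\eqref{psi} gives
\begin{multline}
\nabla\nabla_tG-G-\mu\nabla^2G=\nabla(B\psi)+\phi_xC\nabla_t\psi\\
-\mu\nabla(\phi_xC\psi)-\mu\phi_xC\nabla\psi+\tfrac c3u\phi\nabla^2\psi . \label{last}
\end{multline}
The right-hand side contains only $\phi$, $\phi_x$ and $\phi_{xx}$. If $gD_t^j\phi$ is the term of $G$ with the highest $j\ge0$, the coefficient of $D_t^{j+1}\phi$ gives $\nabla g=0$, so $g=0$. If $gD_x^k\phi$ is the term with the highest $k\ge1$, the coefficient of $D_x^{k+2}\phi$ gives $(\lambda-\mu)g=0$. Since $c\ne3$, we conclude that $G=0$.

The coefficients of $\phi_{xx}$ and $\phi_x$ in~\eqref{last} now give $C\psi=0$ and $(\nabla C)\psi=0$. If the summand has size greater than one, the matrices~\eqref{gen} have no common eigenvector, so $\psi=0$. If it has size one and $\psi\ne0$, then $C=0$, and~\eqref{last} reduces to $c\,\nabla^2\psi=0$. This contradicts the injectivity of $\nabla$, and (C) is proved.

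\bigskip

Let us state the limits of these results. They concern Lax pairs with finite matrices and local entries. The potential $\partial_x^{-1}U=A^{-1}(U_t-\Lambda U_x)$ is local in our sense, but pairs with genuinely nonlocal or operator entries are not covered. Neither are systems with $\det A=0$, nor non-hyperbolic systems with $N\ge3$ outside (B). For~\eqref{class2}, reducible pairs have been determined only in the form stated in (C). For the isotropic system the conclusion holds for all local matrix pairs: it passes the Painlev\'{e} test of~\cite{Sak}, yet each of its linear problems is solved by quadratures, starting from local conservation laws.

\end{document}
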